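# Unique preduals which are not strongly unique

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

**Abstract.** We construct a separable Banach space which is the unique predual of its dual, but not the strongly unique one. In fact, for every $n\ge2$, each separable space with a complemented copy of $C[0,\omega^\omega]$ can be renormed so that its dual has exactly $n$ preduals, all of them isometric.

Let $Y$ be a real or complex Banach space. A closed subspace $V\subset Y^*$ is a *predual* of $Y$ if the evaluation map $Y\to V^*$ is a surjective isometry. Preduals are counted as subspaces of $Y^*$.

A Banach space $X$ is a *unique predual* if every predual of $X^*$ is isometric to $X$. Equivalently, every Banach space whose dual is isometric to $X^*$ is isometric to $X$.

It is a *strongly unique predual* if $X$ is the only predual of $X^*$ in $X^{**}$. In that case every surjective isometry of $X^*$ is weak\* continuous.

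We consider two questions.

1) Is every unique predual strongly unique?

2) Can a space have more than one predual, but only finitely many? If so, how can they be distributed among isometry classes?

Uniqueness is known for preduals of von Neumann algebras [S], for the predual of $H^\infty$ [An], for spaces with the Radon–Nikodym property (see [G1], [G2]), for spaces with property (X) [GT], and for separable $L$-embedded spaces [P]. In all these cases the predual is strongly unique. Question 1 is recorded in Godefroy's survey [G2], and to our knowledge it has not been answered.

Theorem 2.1 answers it negatively, already for an arbitrarily small change of the usual norm of $\ell_1$.

Our construction is related to a device from Ostrovskii's work on total nowhere norming subspaces [O, proof of Theorem 2.1]. Following Davis and Johnson [DJ], he splits a weak\* null sequence $\{u_n^*\}$ into infinite classes $I_k$, with functionals $v_k^{**}$ equal to $1$ on the $k$-th class and to $0$ on the others. He then perturbs the identity:
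$$Qx^*=x^*+\sum_k c_k\,v_k^{**}(x^*)\,s_k^*. \tag{1}$$
The vectors $Qu_n^*$, $n\in I_k$, now tend weak\* to the prescribed vector $c_ks_k^*$. In [O] this makes a subspace total. We prescribe limits along a tree, in $n$ different ways, and obtain $n$ preduals of $\ell_1$. Preduals of $\ell_1$ with prescribed limits of the unit vectors also occur in [BL] and [DHSW].

The difficulty is to remove all other preduals. A norm which is lower semicontinuous for two weak\* topologies also admits averages of their limits. We arrange that a predual which uses a proper average anywhere has to do so at every level of the tree. This turns out to be incompatible with separability.

Section 3 contains the proof of the auxiliary renorming Theorem 2.4. In Section 4 we answer Question 2 by showing that every finite distribution occurs. Section 5 contains a remark on finite rank perturbations and a problem.

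We write $B(Y)$ for the unit ball. The words "$V$-closed", "$V$-limit" and so on refer to $\sigma(Y,V)$. We use the following standard facts.

**(P1)** A closed subspace $V\subset Y^*$ is a predual if and only if it is total and $B(Y)$ is $V$-compact [D]. In particular, a predual $V$ remains one for every equivalent $V$-lower semicontinuous norm.

**(P2)** No predual properly contains another one, by the Hahn–Banach theorem.

**(P3)** If $V$ is a predual of $Y$ and $R$ is a $V$-closed subspace, then the space $V|_R$ of restrictions is a predual of $R$. By (P2), if $V|_R$ contains a predual of $R$, it equals that predual.

**(P4)** If $V$ is a predual, a convex set is $V$-closed as soon as its intersections with all closed balls are (Krein–Šmulian, [DS, V.5.7]). A functional with $V$-closed kernel belongs to $V$.

## 2. Main result.

**2.1. Theorem.** *Let $X$ be a separable Banach space containing a complemented subspace isomorphic to $C[0,\omega^\omega]$, and let $n\ge2$. Then $X$ has an equivalent norm for which $X^*$ has exactly $n$ preduals, each of them isometric to $X$. With this norm $X$ is a unique predual which is not strongly unique.*

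Proof. We first construct $n$ preduals of $\ell_1$. Put $I=\{1,\dots,n\}$, and call the numbers $d_s=s(s+1)$, $s\ge0$, *checkpoints*.

Let $\Gamma$ be the set of pairs $(F,\sigma)$, where $F\subset\mathbf N$ is finite, $\sigma\subset I$, and $\sigma=\emptyset$ whenever $|F|$ is a checkpoint. The number $|F|$ is the *level* of the pair. Adjoin further points $m_j$ and $t_i$, and put
$$\Omega=\Gamma\cup\{m_j:j\in\mathbf N\}\cup\{t_i:i\in I\}.$$
We identify the points of $\Omega$ with the unit vectors of $\ell_1(\Omega)$.

For $i\in I$ define a contraction $\pi_i$ of $\ell_1(\Omega)$ as follows. Put $\pi_im_j=t_i$, $\pi_it_k=0$ and $\pi_i(\emptyset,\emptyset)=0$. If $F\ne\emptyset$ and $F'=F\setminus\{\max F\}$, put
$$\pi_i(F,\sigma)=\begin{cases}(F',\sigma\cup\{i\})&\text{if $|F'|$ is not a checkpoint},\\ (F',\emptyset)&\text{if $|F'|$ is a checkpoint and $|\sigma\cup\{i\}|\ge2$},\\ 0&\text{otherwise.}\end{cases}$$

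Thus $\sigma$ records the indices used since the last checkpoint. Let $|F|=d_s$ with $s\ge1$, and let $F_0$ consist of the $d_{s-1}$ smallest elements of $F$. Then
$$\pi_{w_1}\cdots\pi_{w_{2s}}(F,\emptyset)=\begin{cases}0&\text{if }w_1=\dots=w_{2s},\\ (F_0,\emptyset)&\text{otherwise.}\end{cases}\tag{2}$$

The operator $\mathrm{id}+\pi_i$ has the form (1). The classes are the sets $\pi_i^{-1}(\gamma)\cap\Omega$, the functionals are the sums of coordinates over them, and the prescribed limits are the points $\gamma$. We iterate it by passing to $x+\pi_ix+\pi_i^2x+\cdots$. The $\gamma$-th coordinate of this series is the sum of the coordinates of $x$ over the *cone*
$$[\gamma]_i=\{\delta\in\Omega:\ \pi_i^q\delta=\gamma\text{ for some }q\ge0\}.$$
Let $E_i\subset\ell_\infty(\Omega)$ be the closed span of the indicators of these cones, and let $\tau_i$ be the topology generated by the cones and their complements.

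Two cones with the same index $i$ are nested or disjoint, and the cones separate points. By (2), the cone of a point of level at most $d_s$ contains only points of level less than $d_{s+1}$. So each cone is a tree of finite height. Every neighbourhood of $\gamma$ contains all but finitely many of the cones $[\delta]_i$ with $\pi_i\delta=\gamma$. Induction on the height now shows that the cones are compact.

Hence $(\Omega,\tau_i)$ is a countable locally compact Hausdorff space, and $E_i=C_0(\Omega,\tau_i)$ by the Stone–Weierstrass theorem. In particular $E_i$ is a predual of $\ell_1(\Omega)$. The $E_i$ are distinct, since the $E_i$-limit of $\{m_j\}$ is $t_i$.

All points of $(\Omega,\tau_i)$ have finite Cantor–Bendixson rank. The ranks are unbounded, because a point $(F,\{i\})$ of level $d_{s-1}+1$ has rank at least $2s-2$. By the Mazurkiewicz–Sierpiński theorem [MS], the one-point compactification is homeomorphic to $[0,\omega^\omega]$. Consequently $E_i$ and $E_i\oplus c_0$ are isomorphic to $C[0,\omega^\omega]$ (see [BP]).

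**2.2. Lemma.** *Every sequence in $\Gamma$ has a subsequence $\{\gamma_k\}$ of one of the following two kinds.*

*(a) $\gamma_k=(F\cup G_k,\sigma)$, where $F$, $\sigma$ and $p=|G_k|\ge0$ do not depend on $k$, the set $G_k$ lies to the right of $F$, and $\min G_k\to\infty$ if $p>0$. In this case $\pi_i^p\gamma_k$ does not depend on $k$, and it is the $E_i$-limit of $\{\gamma_k\}$.*

*(b) The levels of $\gamma_k$ tend to infinity. In this case the $E_i$-limit is $0$.*

Proof. The existence of the subsequence is clear. It suffices to test convergence on indicators of cones. In case (a), for fixed $\delta$ and large $k$ we have $\pi_i^q\gamma_k\ne\delta$ for all $q<p$. Therefore $\gamma_k\in[\delta]_i$ if and only if $\pi_i^p\gamma_k\in[\delta]_i$. In case (b) we use that the levels in each cone are bounded. The lemma is proved.

Next we introduce sets which tie the limits of points of $\Gamma$ to those of the points $m_j$. Let $\gamma=(F,\sigma)$, where $F=\{j_1<\dots<j_d\}$. For $0\le r\le d$ and a word $w=(w_{r+1},\dots,w_d)\in I^{d-r}$ put
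$$M(F,w)=m_{j_1}+\dots+m_{j_r}+t_{w_{r+1}}+\dots+t_{w_d},$$
$$\kappa(\gamma,w)=\pi_{w_{r+1}}\cdots\pi_{w_d}\gamma+M(F,w).$$
Note that $\kappa(\gamma,w)$ is determined by $\sigma$, $w$ and $j_1,\dots,j_r$. The *test sets* are the following.

- The set $K_0=\{m_j:j\in\mathbf N\}\cup\{t_i:i\in I\}$.
- For $d\ge1$ and each $\sigma$ allowed at level $d$, the set $K_{d,\sigma}$ of all $\kappa((F,\sigma),w)$ with $|F|=d$.
- For $s\ge1$ and $d=d_s$, the set $L_s$ formed by three types of vectors: those of $K_{d,\emptyset}$; all $M(F,w)$ with $|F|=d$; and all $(F,\sigma)+m_{j_1}+\dots+m_{j_d}$, where $|F|>d$ and $j_1,\dots,j_d$ are the $d$ smallest elements of $F$.

For a test set $K$ put
$$\widehat K=\Big\{\sum_{\kappa\in K}\lambda_\kappa\kappa:\ \sum_{\kappa\in K}|\lambda_\kappa|\le1\Big\}.$$

**2.3. Lemma.** *For every test set $K$ and every $i\in I$, the sets $K$ and $\widehat K$ are $E_i$-compact.*

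Proof. The $E_i$-topology is metrizable on bounded sets, so we may argue with subsequences. The case of $K_0$ is clear.

Given a sequence in $K_{d,\sigma}$, we may assume that $w$ is fixed, that $j_1,\dots,j_{r-p}$ are fixed, and that $j_{r-p+1},\dots,j_r$ tend to infinity. By Lemma 2.2(a) the limit is a vector $\kappa(\gamma,w')$, where $w'$ is $w$ preceded by $p$ letters $i$. The same argument applies to the vectors $M(F,w)$.

It remains to consider vectors $\gamma_k+m_{j_1(k)}+\dots+m_{j_d(k)}$ of the third type in $L_s$. We may assume that $\{\gamma_k\}$ is as in Lemma 2.2 and that each $j_l(k)$ is constant or tends to infinity. If the limit of $\gamma_k$ is $0$, the limit of our vectors is of the second type.

Otherwise we are in case (a). If the fixed part $F$ has more than $d$ elements, the limit is of the third type. If $|F|\le d$, the iterates of $\gamma_k$ under $\pi_i$ pass through the point $(\{j_1(k),\dots,j_d(k)\},\emptyset)$, and the limit belongs to $K_{d,\emptyset}$.

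Finally, $K$ is countable and compact, so $C(K)^*=\ell_1(K)$. The set $\widehat K$ is the image of the unit ball of this space under the barycentre map, which is continuous from the weak\* topology to the $E_i$-topology. The lemma is proved.

The following theorem makes these sets closed for every predual.

**2.4. Theorem.** *Let $W_1,\dots,W_n$ be preduals of a Banach space $Y_0$. Let a group $G$ of permutations of $I$ act on $Y_0$ by linear isometries, so that each $g\in G$ is a homeomorphism from the $W_i$-topology to the $W_{g(i)}$-topology. Let $\mathcal C$ be a countable family of nonempty absolutely convex subsets of $Y_0$, each of which is $W_i$-closed for all $i$. Let $0<\varepsilon\le1$.*

*Then $Y=Y_0\oplus_1\ell_1$ has a norm $N$ which agrees with the given norm on $Y_0$, satisfies $\|z\|\le N(z)\le(1+2\varepsilon)\|z\|$, and has the following properties.*

*(i) Each $W_i\oplus c_0$ is a predual of $(Y,N)$. The action of $G$ extends to an action by $N$-isometries, and $g^*$ maps $W_{g(i)}\oplus c_0$ onto $W_i\oplus c_0$.*

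*(ii) Every predual of $(Y,N)$ has the form $V\oplus c_0$, where $V$ is a predual of $Y_0$ for which all members of $\mathcal C$ are $V$-closed.*

Its proof occupies Section 3.

Write $X\simeq Z\oplus C[0,\omega^\omega]$, and put
$$Y_0=Z^*\oplus_1\ell_1(\Omega),\qquad W_i=Z\oplus_\infty E_i.$$
Let $G$ be the group of all permutations of $I$. It acts trivially on $Z^*$, and on $\Omega$ by
$$g(F,\sigma)=(F,g\sigma),\qquad gm_j=m_j,\qquad gt_i=t_{g(i)}.$$
Since $g\pi_i=\pi_{g(i)}g$, this action is as required in Theorem 2.4.

Let $\mu(x)$ be the sum of the coordinates of $x$ at all the points $m_j$ and $t_k$. The functional $\mu$ and the coordinate functionals at the points $m_j$ belong to every $W_i$. Let $\mathcal C$ consist of:

- the kernels of these functionals, and of the members of a dense sequence in $Z$;
- the subspaces $Z^*$ and $\ell_1(\Gamma)$;
- the sets $\widehat K$, where $K$ is a test set.

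All of them are $W_i$-closed for every $i$. Theorem 2.4 gives a space $(Y,N)$ with $n$ distinct and mutually isometric preduals $W_i\oplus c_0$, each isomorphic to $X$. It remains to prove the following claim.

*If $V$ is a predual of $Y_0$ and all members of $\mathcal C$ are $V$-closed, then $V=W_i$ for some $i$.*

Fix such a $V$. By (P4) it contains $Z$, $\mu$ and the coordinate functionals at the points $m_j$. Unless stated otherwise, limits below are $V$-limits. They exist along ultrafilters for all bounded sequences.

Let $z$ be a limit of vectors from a test set $K$. Then $z=\sum\lambda_\kappa\kappa$ with $\sum|\lambda_\kappa|\le1$. The functional $\mu$ is constant and positive on $K$, and it has the same value at $z$. Hence $\lambda_\kappa\ge0$ and $\sum\lambda_\kappa=1$. The coordinates of each $\kappa$ are nonnegative, and those at the points $m_j$ are $0$ or $1$. Therefore:

$(*)$ *every $\kappa$ with $\lambda_\kappa>0$ vanishes wherever $z$ vanishes, and equals $1$ at every $m_j$ at which $z$ equals $1$.*

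*Step 1. Limits of the points $m_j$.* Let $\mathcal U$ be a free ultrafilter on $\mathbf N$. The limit of $\{m_j\}$ along $\mathcal U$ vanishes at each $m_j$. Using $K_0$, we obtain
$$\lim_{j,\mathcal U}m_j=\sum_{i\in I}\theta_i(\mathcal U)\,t_i,$$
where $\theta(\mathcal U)$ is a probability vector.

*Step 2. The same weights occur throughout $\Gamma$.* Let $\gamma_j=(F\cup\{j\},\sigma)\in\Gamma$, where $j$ runs over the integers to the right of $F$. The vectors $\pi_i\gamma_j$ do not depend on $j$. We claim that
$$\lim_{j,\mathcal U}\gamma_j=\sum_{i\in I}\theta_i(\mathcal U)\,\pi_i\gamma_j. \tag{3}$$

Denote the limit by $y$. It lies in $\ell_1(\Gamma)$. The vectors $\gamma_j+\sum_{l\in F}m_l+m_j$ belong to $K_{|F|+1,\sigma}$, and their limit is
$$z=y+\sum_{l\in F}m_l+\sum_i\theta_i(\mathcal U)\,t_i .$$
By $(*)$, only the $n$ vectors $\pi_i\gamma_j+\sum_{l\in F}m_l+t_i$ can have positive weight in the representation of $z$. Comparing the coordinates at $t_i$, we see that their weights are $\theta_i(\mathcal U)$. This proves (3).

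*Step 3. There is an index $i$ such that $m_j\to t_i$.* Suppose not. By Step 1 there are indices $i\ne i'$ and free ultrafilters $\mathcal U,\mathcal U'$, possibly equal, with
$$a=\theta_i(\mathcal U)>0,\qquad b=\theta_{i'}(\mathcal U')>0.$$

Let $s\ge1$ and $|F|=d_{s-1}$. Consider the points $(F\cup\{j_1,\dots,j_{2s}\},\emptyset)$, where $j_1<\dots<j_{2s}$ lie to the right of $F$. Pass to the limit successively in $j_{2s},\dots,j_1$, using $\mathcal U$ and $\mathcal U'$ alternately.

By (3), linearity and (2), the result is $\alpha_s(F,\emptyset)$. Here $\alpha_s$ is the probability that a word of $2s$ independent letters, distributed alternately according to $\theta(\mathcal U)$ and $\theta(\mathcal U')$, is not constant. Such a word is not constant if it contains both $i$ and $i'$. Hence
$$\alpha_s\ge ab>0,\qquad 1-\alpha_s\le(1-a)^s+(1-b)^s .$$
It follows that the numbers $\beta_s=\prod_{q>s}\alpha_q$ satisfy $0<\beta_0\le\beta_s\le1$ and $\beta_{s-1}=\alpha_s\beta_s$. Put
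$$S=\{\beta_s(F,\emptyset):\ s\ge0,\ |F|=d_s\}.$$
We have shown that each point of $S$ of level $d_{s-1}$ lies in the $V$-closure of the points of $S$ of level $d_s$. So $S$ has no isolated points in the $V$-topology. On the other hand, distinct points of $S$ are at distance at least $2\beta_0$.

We finish with the category argument of Namioka [N]. The $V$-closure $\overline S$ is a compact subset of the separable space $\ell_1(\Gamma)$. Cover it by countably many closed balls of radius $\beta_0/2$. These balls are $V$-closed, so by Baire's theorem one of them contains a nonempty relatively open subset of $\overline S$. This subset contains two distinct points of $S$, a contradiction.

From now on $i$ is the index given by Step 3.

*Step 4. A sequence $\{\gamma_k\}$ of either kind in Lemma 2.2 has $V$-limit equal to its $E_i$-limit.* Let $y\in\ell_1(\Gamma)$ be its limit along any free ultrafilter.

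In case (a) we may assume $p>0$. The vectors $\gamma_k+\sum_{l\in F\cup G_k}m_l$ lie in $K_{|F|+p,\sigma}$, and by Step 3 their limit is
$$y+\sum_{l\in F}m_l+p\,t_i .$$
By $(*)$, the only vector with positive weight in its representation is $\pi_i^p\gamma_k+\sum_{l\in F}m_l+p\,t_i$. Thus $y=\pi_i^p\gamma_k$.

In case (b), fix $s$ and put $d=d_{s+1}$. For large $k$ the vector $\gamma_k+m_{j_1(k)}+\dots+m_{j_d(k)}$ lies in $L_{s+1}$, where $j_1(k),\dots,j_d(k)$ are the $d$ smallest elements of the set in $\gamma_k$. Along our ultrafilter each $m_{j_l(k)}$ tends either to some $m_j$ or to $t_i$. So the limit $z$ of these vectors vanishes at $t_{i'}$ for all $i'\ne i$.

Suppose that a vector of $L_{s+1}$ is nonzero at a point of $\Gamma$ of level at most $d_s$. Then it has the form $\kappa(\gamma,w)\in K_{d,\emptyset}$, and by (2) the word $w$ is not constant. So this vector is positive at some $t_{i'}$ with $i'\ne i$, and by $(*)$ its weight in the representation of $z$ is zero. Hence $y$ vanishes on all levels up to $d_s$. As $s$ was arbitrary, $y=0$.

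*End of the proof.* Let $f\in V$. The subspace $Z^*$ is $V$-closed and $Z\subset V$, so $f|_{Z^*}\in Z$ by (P3). By Steps 3 and 4 and Lemma 2.2, the function $\gamma\mapsto f(\gamma)$, extended by $0$ at infinity, is continuous on the metrizable one-point compactification of $(\Omega,\tau_i)$. Thus $f\in Z\oplus E_i=W_i$.

We have proved $V\subset W_i$, and (P2) gives $V=W_i$. This establishes the claim, and with it Theorem 2.1.

The theorem applies, for example, to $C[0,1]$. The construction also gives the following two statements.

**2.5. Corollary.** *For every $\varepsilon>0$ there is a norm on $\ell_1$, $(1+\varepsilon)$-equivalent to the usual one, whose predual is unique up to isometry and which admits a linear isometric involution that is not weak\* continuous.*

Proof. Take $Z=\{0\}$, $n=2$ and a small enough constant in Theorem 2.4. The transposition in $G$ interchanges the two preduals.

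**2.6. Corollary.** *Every separable Banach space $Z$ is isometric to a $1$-complemented subspace of a separable unique predual which is not strongly unique.*

Proof. Carry out the construction with the given $Z$. The norm $N$ dominates $\|\cdot\|$ and agrees with it on $Z^*$. Hence the natural projection of $(Y,N)$ onto $Z^*$ is contractive. It is also weak\* continuous, and its preadjoint is the required projection.

## 3. Renormings which make prescribed sets weak\* closed.

Here we prove Theorem 2.4. The proof extends Godefroy's observation that the derivative of the norm at a point of Fréchet smoothness belongs to every predual (see [G1], [G2]). Modifying a norm near a separated sequence of directions is a technique familiar from Bellenot's work [Be].

Index $\ell_1$ and $c_0$ by $\mathbf N\times G$, and write the elements of $Y$ as $z=(y,\xi)$. Extend the action of $G$ by $(g\xi)(k,h)=\xi(k,g^{-1}h)$. Let $u_k$ be the unit vector at $(k,1)$, where $1$ is the identity of $G$.

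For $C\in\mathcal C$ and $l\in\mathbf N$, let $q_{C,l}$ be the Minkowski functional of $C+l^{-1}B(Y_0)$. This set is $W_i$-closed for each $i$, being the sum of a closed set and a compact set. Consider the countable family of seminorms on $Y$
$$\|y\|,\qquad |\xi(k,h)|,\qquad l^{-1}q_{C,l}(y).$$
Each of them is bounded by $\|z\|$, is lower semicontinuous for every $W_i\oplus c_0$, and vanishes at all but at most one of the vectors $u_k$.

List these seminorms as $p_1,p_2,\dots$, repeating each infinitely often, and replace $p_k$ by $0$ whenever $p_k(u_k)\ne0$. Every member of the family still occurs, and now $p_k(u_k)=0$ for all $k$. Define
$$N(z)=\max\Big\{\|z\|,\ \sup_{k\in\mathbf N,\,h\in G}\big[(1+\varepsilon)|\xi(k,h)|+\varepsilon\,p_k(h^{-1}z)\big]\Big\}. \tag{4}$$

This norm is $G$-invariant, satisfies $\|z\|\le N(z)\le(1+2\varepsilon)\|z\|$, and equals $\|z\|$ when $\xi=0$. It is lower semicontinuous for each $W_i\oplus c_0$, since $G$ permutes the corresponding topologies. Now (i) follows from (P1).

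**3.1. Lemma.** *If $W$ is any predual of $(Y,N)$, then the sets $\{z:p_k(z)\le c\}$, $c\ge0$, are $W$-closed.*

Proof. By (P4) it suffices to consider a net $z_\alpha=(y_\alpha,\xi_\alpha)$ with $\|z_\alpha\|\le M$ and $p_k(z_\alpha)\le c$, which $W$-converges to some $z$. Put $\zeta_\alpha=\xi_\alpha(k,1)$, and evaluate (4) at $Ru_k\pm z_\alpha$, where $R>0$.

The term with index $(k,1)$ is at least $(1+\varepsilon)(R-M)$. The other terms of the supremum are at most $(1+\varepsilon)M+\varepsilon(R+M)$, and $\|Ru_k\pm z_\alpha\|\le R+M$. Since $p_k(u_k)=0$, for all large $R$ and all $\alpha$ we therefore have
$$N(Ru_k\pm z_\alpha)=(1+\varepsilon)|R\pm\zeta_\alpha|+\varepsilon\,p_k(z_\alpha).$$
Also $|R+\zeta|+|R-\zeta|\le2(R^2+|\zeta|^2)^{1/2}\le2R+|\zeta|^2/R$. Hence
$$N(Ru_k+z_\alpha)+N(Ru_k-z_\alpha)\le(1+\varepsilon)(2R+M^2/R)+2\varepsilon c .$$
The norm $N$ is $W$-lower semicontinuous, so the same bound holds with $z$ in place of $z_\alpha$. On the other hand, (4) gives
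$$N(Ru_k+z)+N(Ru_k-z)\ge2(1+\varepsilon)R+2\varepsilon\,p_k(z).$$
Comparing the two estimates and letting $R\to\infty$, we obtain $p_k(z)\le c$. The lemma is proved.

Proof of Theorem 2.4(ii). Let $W$ be a predual of $(Y,N)$. By Lemma 3.1 the kernels of the functionals $z\mapsto\xi(k,h)$ are $W$-closed. Hence $c_0\subset W$, and $Y_0$ is $W$-closed.

The summand $\ell_1$ is $W$-closed too, being the kernel of the seminorm $\|y\|$. By (i) and (P3), $c_0$ is a predual of $(\ell_1,N)$, so (P3) gives $W|_{\ell_1}=c_0$. It follows that $W=V\oplus c_0$, where $V=W|_{Y_0}$ is a predual of $Y_0$.

Finally, each $C\in\mathcal C$ is norm closed, so
$$C=\bigcap_l\{y\in Y_0:q_{C,l}(y)\le1\}.$$
This set is $V$-closed by Lemma 3.1. The theorem is proved.

## 4. A dual space with a prescribed finite family of preduals.

**4.1. Theorem.** *Let $n_1,\dots,n_k$ be positive integers. There is a Banach space isomorphic to $\ell_1$ which has exactly $n_1+\dots+n_k$ preduals, and these form $k$ isometry classes, of sizes $n_1,\dots,n_k$.*

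In particular, there is a space with exactly two preduals, and they are not isometric.

We use the Amir–Cambern theorem [A], [C]: if $S_1,S_2$ are locally compact Hausdorff spaces and there is an isomorphism $T$ of $C_0(S_1)$ onto $C_0(S_2)$ with $\|T\|\,\|T^{-1}\|<2$, then $S_1$ and $S_2$ are homeomorphic.

Proof. Put $n=\sum n_b$, and choose $c:I\to\{1,\dots,k\}$ taking each value $b$ exactly $n_b$ times. Construct $\Omega$ as in Section 2; this makes sense for $n=1$ as well.

Let $\Delta$ be the disjoint union of points $\rho_1,\dots,\rho_k$ and of copies $B_{b,j}$ of $[0,\omega^j]$, where $1\le b\le k$ and $j\in\mathbf N$. Define a compact topology $\tau_i$ on $\Delta$ as follows. Each $B_{b,j}$ is open and closed and carries its usual topology. As $j\to\infty$, the whole set $B_{b,j}$ converges to $\rho_{\min(b,c(i))}$. Then $(\Delta,\tau_i)$ has exactly $c(i)$ points of infinite Cantor–Bendixson rank. Put
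$$Y_0=\ell_1(\Omega\cup\Delta),\qquad W_i=C_0(\Omega\cup\Delta,\tau_i),$$
the union being a topological sum. Let $G$ be the group of permutations of $I$ which preserve $c$. It acts on $\Omega$ as before, and trivially on $\Delta$.

For $1\le b\le k$ introduce one more test set,
$$K'_b=\{x+m_j:\ j\in\mathbf N,\ x\in B_{b,j}\}\cup\{\rho_{\min(b,c(i))}+t_i:\ i\in I\}.$$
It is countable and $W_i$-compact for every $i$, and $\mu=1$ on it. Take the family $\mathcal C$ of Section 2 with $Z=\{0\}$, and add to it:

- the sets $\widehat{K'_b}$;
- the subspaces $\ell_1(\Delta)$ and $\ell_1(B_{b,j})$;
- the kernels of the members of a dense sequence in each $C(B_{b,j})$, extended by zero.

Apply Theorem 2.4 with $\varepsilon=1/5$.

Let $V$ be a predual of $Y_0$ for which all these sets are closed. Steps 1–4 of Section 2 apply without change. They give an index $i$ such that $m_j\to t_i$ and $f|_\Omega\in E_i$ for all $f\in V$. By (P3) and (P4), each $f\in V$ is continuous on each $B_{b,j}$.

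Now let $x_l\in B_{b,j_l}$ with $j_l\to\infty$, and let $y\in\ell_1(\Delta)$ be the $V$-limit of $\{x_l\}$ along a free ultrafilter. Then $y+t_i$ is a limit of the vectors $x_l+m_{j_l}\in K'_b$. By $(*)$, $y=\rho_{\min(b,c(i))}$. So each $f\in V$ is $\tau_i$-continuous on $\Delta$. Thus $V\subset W_i$, and $V=W_i$ by (P2).

Consequently the preduals of $(Y,N)$ are exactly the $n$ spaces $X_i=W_i\oplus c_0$. If $c(i)=c(i')$, then $X_i$ and $X_{i'}$ are isometric by Theorem 2.4(i).

Conversely, $X_i$ is within Banach–Mazur distance $7/5$ of $C_0(S_i)$, where $S_i$ is the topological sum of $(\Omega\cup\Delta,\tau_i)$ and a countable discrete space. If $X_i$ and $X_{i'}$ are isometric, then $S_i$ and $S_{i'}$ are homeomorphic, because $(7/5)^2<2$. Counting points of infinite rank gives $c(i)=c(i')$. The theorem is proved.

## 5. A remark on finite rank perturbations.

The next proposition shows that finitely many terms in (1) cannot produce a finite family of two or more preduals.

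**5.1. Proposition.** *Let $V_0\ne V_1$ be preduals of $Y$ such that $H=V_0\cap V_1$ has finite codimension in $V_0$. Then $Y$ has at least continuum many preduals.*

Proof. Let $e_1,\dots,e_m$ be a basis of the annihilator of $H$ in $Y$. This annihilator is the dual of both $V_0/H$ and $V_1/H$. So for $a=0,1$ we can choose $f^a_1,\dots,f^a_m\in V_a$ which are biorthogonal to $e_1,\dots,e_m$ and span $V_a$ together with $H$. For $0\le\theta\le1$ put
$$f_l^\theta=(1-\theta)f_l^0+\theta f_l^1,\qquad V_\theta=H+\operatorname{lin}\{f_1^\theta,\dots,f_m^\theta\}.$$
The subspace $V_\theta$ is closed and total.

Let an ultrafilter on $B(Y)$ have $V_0$-limit $y_0$ and $V_1$-limit $y_1$. Then $y_1-y_0$ annihilates $H$, so $f^0_l$ and $f_l^1$ agree on it. Hence
$$f_l^\theta\big((1-\theta)y_0+\theta y_1\big)=(1-\theta)f_l^0(y_0)+\theta f_l^1(y_1).$$
Thus the ultrafilter $V_\theta$-converges to $(1-\theta)y_0+\theta y_1\in B(Y)$, and $V_\theta$ is a predual by (P1). Since $V_0\ne V_1$, some ultrafilter has $y_0\ne y_1$. Therefore the $V_\theta$ are distinct. The proposition is proved.

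Step 3 of Section 2 needs gaps of unbounded length between the checkpoints. This is why our preduals contain $C[0,\omega^\omega]$, and the method does not decide the following case.

**Problem.** Does $c_0$ have an equivalent norm in which it is a unique, but not a strongly unique, predual?
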